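\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{Faithful modules for finite $p$-groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Ado's theorem has no analogue of bounded degree for finite $p$-groups. For every prime $p$ and every $n$, there is a $p$-group of rank at most five that acts faithfully on no $n$-generated abelian group. For fixed $p$ and rank $r\ge 5$, the number of generators needed in the worst case lies between two powers of $\log|G|$.
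\end{abstract}

\maketitle

\section{Introduction}

Vector spaces are often the wrong place to represent a finite $p$-group. The group of unitriangular $3\times 3$ matrices over $\Z/p^k\Z$ acts faithfully on an abelian group with three generators, while the degrees of its faithful representations over fields tend to infinity with $k$. We therefore consider the least number $\delta(G)$ of generators of an abelian group on which $G$ acts faithfully, and call it the \emph{abelian degree} of $G$.

Recall that $G$ has \emph{rank} at most $r$ if each of its subgroups can be generated by $r$ elements. It is classical that the rank of a $p$-group $G$ is bounded in terms of $\delta(G)$. Since rank plays the role of dimension for $p$-groups, one is led to ask:
\begin{enumerate}[$($a$)$]
\item\label{qa} Is the abelian degree of a finite $p$-group bounded in terms of its rank, or at least in terms of its rank and $p$?
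\item\label{qb} If not, how fast can it grow with the order of the group?
\end{enumerate}

Question \eqref{qa} asks for Ado's theorem for finite $p$-groups, and the torsion-free theory suggests a positive answer. A Lie algebra of characteristic zero has a faithful representation of degree bounded in terms of its dimension. Ado's theorem also holds for Lie lattices over $\Z$ and $\Z_p$, see~\cite{We}, and Zozaya~\cite{Zo} bounded the degree there in terms of the rank. Every pro-$p$ group of finite rank is linear over $\Z_p$, see~\cite[Chapter~7]{DDMS}. For finite groups, a question going back to Lubotzky and Mann~\cite{LM} asks whether every $p$-group of rank $r$ is a \emph{section} of the automorphism group of an abelian $p$-group of rank bounded in terms of $r$. Question \eqref{qa} is the corresponding question for subgroups. We know of no earlier answer to \eqref{qa} or \eqref{qb}.

The answer to \eqref{qa} is negative for every prime. For each $n\ge2$ we construct a $p$-group of rank at most $5$ and order less than $p^{1700n^5}$ whose abelian degree exceeds $n$. It is the quotient, by a central cyclic subgroup, of a group of abelian degree at most $4$. In particular, our examples leave the question about sections untouched.

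The answer to \eqref{qb} is that the growth is polylogarithmic. Let $\delta_{p,r}(k)$ be the largest abelian degree of a $p$-group of rank at most $r$ and order at most $p^k$. We prove that, for $r\ge5$,
\begin{equation}\label{growth}
\max\Bigl\{\frac15,\frac{\lfloor\sqrt{r-1}\rfloor-1}{10}\Bigr\}-o(1)\le
\frac{\log\delta_{p,r}(k)}{\log k}\le r+o(1)
\end{equation}
as $k\to\infty$. We do not determine the exact exponent.

The lower bounds come from Jordan decomposition. We factor out the product of a semisimple element and a unipotent element commuting with it, while keeping both factors. On a module with few generators the semisimple factor can be recovered from the product by a polynomial with small denominators, and this forces its order to drop. To control the semisimple factor we use a version, valid in the presence of torsion, of the familiar argument that representations of $\SL_m(\Z)$ are virtually polynomial on root subgroups, cf.~\cite{St}. The upper bound adapts P.~Hall's representation of a torsion-free nilpotent group on polynomial functions~\cite{Ha} to the powerful $p$-groups of~\cite{LM}.

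Section~\ref{s1} introduces logarithms on finite modules and proves the upper bound. Section~\ref{s2} constructs the groups and gives a criterion for their abelian degree to be large. The criterion is applied to groups of rank five in Section~\ref{s3} and to groups of higher rank in Section~\ref{s4}. Section~\ref{s5} treats Lie rings, and the last section collects the bounds in a table.

\section{Faithful modules}\label{s1}

Throughout, $p$ is an arbitrary prime and $v$ is the $p$-adic valuation. A module is called \emph{$n$-generated} if it can be generated by $n$ elements as an abelian group. Subgroups and quotients of $n$-generated abelian groups are $n$-generated. By the Cayley--Hamilton theorem, each endomorphism of such a group satisfies a monic integer polynomial of degree $n$.

\subsection{Logarithms}

Let $C$ be a finite commutative ring of $p$-power order. The formulas
\[
\log(1+p^2Y)=\sum_{i\ge1}(-1)^{i-1}\frac{p^{2i}}{i}Y^i,\qquad
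\exp(p^2Y)=\sum_{i\ge0}\frac{p^{2i}}{i!}Y^i
\]
define mutually inverse isomorphisms between the groups $1+p^2C$ and $p^2C$. Indeed, $C$ is a quotient of a commutative $\Z_p$-algebra that is free of finite rank, where this is standard. The formulas descend to $C$ because all coefficients with $i\ge1$ lie in $p^2\Z_p$. Since $p^{2i}/(i+1)!\in p\Z_p$ for $i\ge 1$, we also have
\begin{equation}\label{unit}
\exp(Z)-1\in ZC^{\times}\qquad\text{for }Z\in p^2C.
\end{equation}

We use the same letter for a group element and the operator by which it acts.

\begin{lemma}\label{powers}
Let $G$ be a finite $p$-group, $\ell$ a prime, and $A$ an $n$-generated $G$-module of $\ell$-power order. Suppose that $p^{s-1}\ge n$.
\begin{enumerate}[$($i$)$]
\item\label{powers.1} If $\ell=p$, then $x^{p^s}\in1+p^2\Z[x]\subseteq\End(A)$ for all $x\in G$.
\item\label{powers.2} If $\ell\ne p$, then $[x^{p^s},y^{p^s}]$ acts trivially on $A$ for all $x,y\in G$.
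\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=p$ and represent $x$ by an integer matrix with respect to a minimal generating set of $A$. Modulo $p$ this matrix describes the action on $A/pA$, which is unipotent. The Cayley--Hamilton theorem gives $(x-1)^n\in p\Z[x]$. Hence $x^{p^{s-1}}\in1+p\Z[x]$, and taking the $p$th power proves \eqref{powers.1}.

Let $\ell\ne p$. The kernel of $\mathrm{Aut}(A)\to\mathrm{Aut}(A/\ell A)$ is an $\ell$-group, so we may replace $A$ by $A\otimes\overline{\mathbb F}_\ell$. Representations of a $p$-group over this field are monomial. A permutation of $p$-power order on at most $n$ points has order dividing $p^s$, so all $p^s$th powers act diagonally. This proves \eqref{powers.2}.
\end{proof}

In the situation of Lemma~\ref{powers}\eqref{powers.1} we put
\[
\lambda(x)=\log(x^{p^s})\in p^2\Z[x].
\]
For $x,y\in G$ and $\alpha\in\Z_p$ we then have
\[
\lambda(x^\alpha)=\alpha\lambda(x),\qquad x^{p^s\alpha}=\exp(\alpha\lambda(x)),\qquad
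\lambda(yxy^{-1})=\Ad(y)\lambda(x),
\]
where $\Ad(y)$ is conjugation by $y$ on $\End(A)$. If $x$ and $y$ commute, then so do $\lambda(x)$ and $\lambda(y)$, and $\lambda(xy)=\lambda(x)+\lambda(y)$.

\subsection{An upper bound}

Put $\varepsilon=1$ for odd $p$ and $\varepsilon=2$ for $p=2$. A finite $p$-group $G$ is \emph{powerful} if $[G,G]\le G^{p^\varepsilon}$. For such a group, the subgroups $G_i=G^{p^{i-1}}$ have the following properties, see~\cite[Chapters~1 and~2]{DDMS}. We have $[G_i,G_j]\le G_{i+j}$ and $[G_i,G]\le G_{i+\varepsilon}$. The group $G_{i+j}$ consists of the $p^j$th powers of elements of $G_i$. Finally, $x\mapsto x^{p^j}$ induces an epimorphism $G_i/G_{i+1}\to G_{i+j}/G_{i+j+1}$.

The next lemma is known, cf.~\cite{HL}; we include a proof.

\begin{lemma}\label{basis}
A powerful $p$-group $G$ has a minimal generating set $x_1,\dots,x_d$ such that the product of the orders of the $x_t$ is $|G|$.
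\end{lemma}

\begin{proof}
The kernels of the power maps $\theta_i\colon G/G_2\to G_{i+1}/G_{i+2}$ form an increasing chain of subspaces. Lift a basis adapted to this chain to elements $x_1,\dots,x_d$, and let $k_t$ be the least $i$ with $\theta_i(x_tG_2)$ trivial. The elements $x_t^{p^i}$ with $k_t>i$ give a basis of $G_{i+1}/G_{i+2}$. Thus $|G|=p^{k_1+\dots+k_d}$, and it suffices to change $x_t$ modulo $G_2$ so that $x_t^{p^{k_t}}=1$.

Write $x=x_t$ and $k=k_t$. Suppose that $x^{p^k}\in G_{k+j}$ with $j\ge2$, as is the case for $j=2$. Choose $y\in G_j$ with $x^{p^k}y^{p^k}=1$. The Hall--Petrescu formula~\cite[Appendix~A]{DDMS} gives
\[
1=(xy)^{p^k}\prod_{i=2}^{p^k}c_i^{\binom{p^k}{i}},\qquad
c_i\in\gamma_i(\langle x,y\rangle)\le G_{j+\varepsilon(i-1)}.
\]
The $i$th exponent has valuation $k-v(i)$, and $\varepsilon(i-1)-v(i)\ge1$ for $i\ge2$. Hence $(xy)^{p^k}\in G_{k+j+1}$. Replace $x$ by $xy$ and repeat.
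\end{proof}

A map $\Phi\colon\Z^d\to G$ is called \emph{polynomial} if, for each $i\ge1$, all its $i$-fold differences take values in $G_i$. Here a difference of $\Phi$ is a map $\mathbf a\mapsto\Phi(\mathbf a+\mathbf h)\Phi(\mathbf a)^{-1}$. Constant maps are polynomial, and so is $\mathbf a\mapsto y^{P(\mathbf a)}$ whenever $y\in G_i$ and $P$ is an integer-valued polynomial of degree at most $i$. By a theorem of Lazard and Leibman, polynomial maps form a group under pointwise multiplication, see~\cite[Proposition~6.2]{GT}.

\begin{theorem}\label{upper}
Let $G$ be a non-trivial finite $p$-group of exponent $p^k$.
\begin{enumerate}[$($a$)$]
\item\label{upper.1} If $G$ is powerful and generated by $d$ elements, then $\delta(G)\le\binom{k+d}{d}$.
\item\label{upper.2} If $G$ has rank $r$, then $\delta(G)\le p^{r\lceil\log_2r\rceil+r}\binom{k+r}{r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
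For \eqref{upper.1} we may assume that $d$ is minimal. Take $x_1,\dots,x_d$ as in Lemma~\ref{basis}, with $x_t$ of order $p^{k_t}$, and write $\mathbf x^{\mathbf a}=x_1^{a_1}\cdots x_d^{a_d}$. We claim that every polynomial map $\Phi\colon\Z^d\to G$ has the form
\begin{equation}\label{poly}
\Phi(\mathbf a)=\mathbf x^{P(\mathbf a)},\qquad P=P_1+pP_2+\dots+p^{k-1}P_k,
\end{equation}
where $P_i$ is a $d$-tuple of integer-valued polynomials of degree at most $i$.

Suppose that $P_1,\dots,P_{i-1}$ have been found, so that their partial sum $P'$ satisfies $\Phi\equiv\mathbf x^{P'}\pmod{G_i}$. Then $(\mathbf x^{P'})^{-1}\Phi$ is a polynomial map with values in $G_i$. Its reduction modulo $G_{i+1}$ has trivial $(i+1)$-fold differences. It is therefore a linear combination of integer-valued polynomials of degree at most $i$, with coefficients in $G_i/G_{i+1}$. This group is central in $G/G_{i+1}$ and is generated by the images of the $x_t^{p^{i-1}}$, which yields $P_i$. Since $G_{k+1}=1$, the claim follows.

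Applied to constant maps, the claim shows that $\mathbf a\mapsto\mathbf x^{\mathbf a}$ maps $\prod_t\Z/p^{k_t}\Z$ onto $G$. By Lemma~\ref{basis} this map is a bijection. We may thus define functions $\varphi_t\colon G\to\Z/p^k\Z$ by $\varphi_t(\mathbf x^{\mathbf a})=p^{k-k_t}a_t$. Let $A$ be the $G$-module spanned by their translates $x\mapsto\varphi_t(gx)$. It is faithful because the $\varphi_t$ separate points.

By \eqref{poly} for $\Phi(\mathbf a)=g\mathbf x^{\mathbf a}$, each element of $A$, viewed as a function of $\mathbf a$, is the reduction of an integer-valued polynomial of degree at most $k$. These polynomials form a free abelian group of rank $\binom{k+d}{d}$, which proves \eqref{upper.1}.

A $p$-group of rank $r$ has a powerful subgroup of index at most $p^{r\lceil\log_2r\rceil+r}$, see~\cite{LM} or~\cite[Theorem~2.13]{DDMS}. Inducing a faithful module from this subgroup gives \eqref{upper.2}.
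\end{proof}

\section{An obstruction from Jordan decomposition}\label{s2}

\subsection{The groups}

Let $m\ge4$ and let $e_{ij}(x)$ denote the elementary matrices in $\GL_m(\Z_p)$. We abbreviate
\[
e(x)=e_{12}(x),\qquad f(x)=e_{21}(x),\qquad u(x)=e_{34}(x),
\]
and put $h(t)=\mathrm{diag}(t,t^{-1},1,\dots,1)$. For $x\in p^2\Z_p$, put $d(x)=h(\exp x)$. Let
\[
\mathcal H=\SL_2(\Z_p)\times\begin{pmatrix}\Z_p^\times&\Z_p\\0&1\end{pmatrix}
\]
act block diagonally on the first four coordinates.

Let $\mathcal G$ be either $\mathcal H$ or $\GL_m(\Z_p)$, and let $K_i$ consist of the elements of $\mathcal G$ congruent to $1$ modulo $p^i$. For integers $b\ge a\ge2$, define
\begin{align*}
g&=d(p^2)u(p^2), & \Gamma&=\langle g\rangle K_a,\\
w&=g^{p^{b-2}}=d(p^b)u(p^b), & N&=\langle w\rangle K_{a+b}.
\end{align*}
The element $w$ commutes with $g$, and $[K_b,K_a]\le K_{a+b}$. So $w$ is central in $\Gamma/K_{a+b}$, and we obtain a finite $p$-group
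\[
G(\mathcal G,a,b)=\Gamma/N.
\]
As $|\Gamma:K_a|=p^{a-2}$ and $|N:K_{a+b}|=p^a$, its order is $p^{b\dim\mathcal G-2}$.

The element that small modules will fail to detect is
\[
z=u(p^{a+b-1}).
\]
It does not lie in $N$. Indeed, if $z\in w^iK_{a+b}$, then comparing upper left entries gives $p^a\mid i$, whence $z\in K_{a+b}$, which is false. Since $w^{p^{a-1}}\in N$, we have
\begin{equation}\label{zeq}
z\equiv d(p^{a+b-1})^{-1}\pmod N.
\end{equation}

\subsection{Recovering the semisimple part}

The semisimple part of an operator is a polynomial in that operator without constant term. We need this fact with control over denominators.

\begin{lemma}\label{jordan}
Let $j\ge2$, $M=2j-2$ and $\nu=8j^2$. There are a positive integer $D$ with $v(D)\le\nu$, and a polynomial $J\in x\Z[x]$ of degree at most $\nu$, with the following property. For every positive integer $Q$, the polynomial
\[
Q^\nu J\Bigl(\frac{x+y}{Q}\Bigr)-DQ^{\nu-1}x
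\]
lies in the ideal of $\Z[x,y]$ generated by $y^j$ and $\prod_{|\mu|\le M}(x-\mu Q)$.
\end{lemma}

\begin{proof}
For integers $\mu$ with $|\mu|\le M$, let $\Lambda_\mu$ be the Lagrange polynomial of degree $2M$ that equals $1$ at $\mu$ and vanishes at the other integers in $[-M,M]$. Its denominator $(M+\mu)!(M-\mu)!$ divides $(2M)!$. The polynomial
\[
\psi(t)=\sum_{i=j}^{2j-1}\binom{2j-1}{i}t^i(1-t)^{2j-1-i}
\]
is congruent to $0$ modulo $t^j$ and to $1$ modulo $(1-t)^j$. Put
\[
D=((2M)!)^{2j-1},\qquad J=D\sum_{|\mu|\le M}\mu\,\psi(\Lambda_\mu)\in\Z[x].
\]
Both $\deg J$ and $v(D)$ are at most $2M(2j-1)\le\nu$. Moreover, $J\equiv D\mu$ modulo $(x-\mu)^j$ for each $\mu$, and in particular $J(0)=0$.

For $i<j$, the coefficient of $y^i$ in $J(x+y)-Dx$ therefore vanishes at every $\mu$. So it is divisible in $\Z[x]$ by the monic polynomial $\prod_\mu(x-\mu)$. We obtain
\[
J(x+y)-Dx=U\prod_{|\mu|\le M}(x-\mu)+Vy^j
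\]
with $U,V\in\Z[x,y]$, where both summands have total degree at most $\nu$. Now substitute $x/Q$ and $y/Q$ for $x$ and $y$, and multiply by $Q^\nu$.
\end{proof}

\subsection{The criterion}

Put $q=p^a$. Suppose that $p^{s-1}\ge n$, and let $A$ be an $n$-generated module of $p$-power order for $G(\mathcal G,a,b)$. We define operators on $A$ by
\[
E=\lambda(e(q)),\qquad F=\lambda(f(q)),\qquad T=\lambda(u(q)).
\]

\begin{proposition}\label{criterion}
Let $n,s\ge1$, $j\ge2$ and $c\ge0$ be integers such that
\[
p^{s-1}\ge n,\qquad a\ge8j^2(s+3),\qquad b\ge c+16j^2a.
\]
Let $G=G(\mathcal G,a,b)$. Assume that $p^cE^j=p^cF^j=p^cT^j=0$ on every $n$-generated $G$-module of $p$-power order. Then $z$ acts trivially on every $n$-generated $G$-module, and so $\delta(G)>n$.
\end{proposition}

\begin{proof}
A finitely generated abelian group $A$ is separated by its quotients $A/\ell^iA$, with $\ell$ prime. We may thus assume that $A$ has $\ell$-power order. Put $Q=p^{a+s}$ and note that $s\le a$.

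Suppose first that $\ell\ne p$, and let $y=\mathrm{diag}(1,1,\exp q,1,\dots,1)\in K_a$. The commutator of $y^{p^s}$ and $u(q)^{p^s}$ has the form $u(x)$ with $v(x)=2(a+s)\le a+b-1$. In $G$, the element $z$ is a power of this commutator, so Lemma~\ref{powers}\eqref{powers.2} applies.

From now on $\ell=p$. Put $R=\End(A)$, $H=\lambda(d(q))$ and $X=\lambda(g)$. The operators $H$, $T$ and $X$ commute. From $g^{p^{a-2}}=d(q)u(q)$ and $w\in N$ we get
\begin{equation}\label{HTX}
H+T=p^{a-2}X,\qquad p^{b-2}X=0.
\end{equation}
By \eqref{zeq}, the element $z^{-1}$ acts as $\exp(p^{b-1-s}H)$. Our task is therefore to show that $p^{b-1-s}H=0$. Let $M$, $\nu$, $D$ and $J$ be as in Lemma~\ref{jordan}.

We begin by showing that $H$ is semisimple up to torsion. Let $\overline R$ be the quotient of $R$ by the ideal of elements annihilated by $p^{c+2j}$. Write $E=p^2E_0$ with $E_0\in\Z[e(q)]$. Then $E_0^j=0$ in $\overline R$. Hence the image of $e(Qx)=\exp(xE)$ in $\overline R$ is a polynomial of degree less than $j$ in $x\in\Z_p$, with coefficients in $\overline R$. The same is true of $f(Qx)$.

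For $\xi\in\Z_p$ and $t=1+Q^2\xi$, matrix multiplication gives
\[
h(t)=f(-Q/t)\,e(Q\xi)\,f(Q)\,e(-Q\xi/t).
\]
In $\overline R$, the right hand side is a combination, with fixed coefficients, of the monomials $\xi^it^{-i'}$ with $0\le i,i'\le M$. Now $Q^{2M}\xi^i=Q^{2(M-i)}(t-1)^i$. So there are $\pi_\mu\in\overline R$ such that
\[
Q^{2M}h(t)=\sum_{|\mu|\le M}t^\mu\pi_\mu\qquad\text{for all }t\in1+Q^2\Z_p.
\]
Applying this to the powers of $t_0=\exp(Q^2)$, we find that $Q^{2M}P(h(t_0))=\sum_\mu P(t_0^\mu)\pi_\mu$ for every polynomial $P$ over $\Z_p$. In particular,
\[
Q^{2M}\prod_{|\mu|\le M}\bigl(h(t_0)-t_0^\mu\bigr)=0\quad\text{in }\overline R.
\]
Since $h(t_0)$ acts as $\exp(QH)$, it follows from \eqref{unit} that $h(t_0)-t_0^\mu$ is a unit multiple of $Q(H-\mu Q)$ in the commutative ring $\Z[d(q)]$. Thus, with $\kappa=c+2j+(4M+1)(a+s)$, we have in $R$
\[
p^\kappa\prod_{|\mu|\le M}(H-\mu Q)=0,\qquad p^\kappa T^j=0.
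\]

We can now apply Lemma~\ref{jordan} with $x=H$ and $y=T$. Write $J=\sum_{i=1}^\nu J_ix^i$. Using \eqref{HTX} and $Q=p^{a-2}p^{s+2}$, we obtain
\begin{equation}\label{key}
p^\kappa DQ^{\nu-1}H=p^{\kappa+(a-2)\nu}\sum_{i=1}^\nu J_i\,p^{(s+2)(\nu-i)}X^i.
\end{equation}
We have $\kappa\le c+2j+2a(8j-7)\le c+16ja-2\le c+\nu a-2$, and so
\[
\kappa+(a-2)\nu\le c+16j^2a-2\le b-2.
\]
Multiply \eqref{key} by $p^{b-2-\kappa-(a-2)\nu}$. The right hand side then vanishes by \eqref{HTX}. Hence $H$ is annihilated by an integer of valuation
\[
b-2-(a-2)\nu+v(D)+(a+s)(\nu-1)\le b-2-s+(s+3)\nu-a.
\]
This is at most $b-2-s$ by the hypothesis on $a$. Thus $p^{b-1-s}H=0$, as needed.
\end{proof}

\section{Abelian degree of groups of rank five}\label{s3}

For $\mathcal G=\mathcal H\le\GL_4(\Z_p)$, the hypothesis of Proposition~\ref{criterion} follows from the Cayley--Hamilton theorem. This answers Question \eqref{qa}.

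\begin{theorem}\label{five}
Let $p$ be a prime and $n\ge2$. The group $B_n=G(\mathcal H,20n^3,340n^5)$ has rank at most $5$ and order $p^{1700n^5-2}$, and $\delta(B_n)>n$.
\end{theorem}

\begin{proof}
The order was computed above. The normal subgroup $K=K_a\cap\SL_2(\Z_p)$ of $\Gamma$ is uniform of dimension $3$, and hence has rank $3$. The group $\langle g\rangle K$ is dense in the kernel of the homomorphism $\Gamma\to1+q\Z_p$ given by the $(3,3)$-entry, because it contains $u(q)=d(q)^{-1}g^{p^{a-2}}$. Thus $\Gamma/K$ is an extension of one procyclic group by another, and $B_n$ has rank at most $5$.

Let $A$ be an $n$-generated module of $p$-power order. Put $y=d(q)$ and $\omega=\exp(2q)$. Then $ye(q)y^{-1}=e(q)^\omega$, so $\Ad(y)E^i=\omega^iE^i$. Apply the operator $\prod_{i=0}^{n-1}(\Ad(y)-\omega^i)$ to a monic equation of degree $n$ satisfied by $E$. Only the leading term survives, and we get
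\[
\prod_{i=0}^{n-1}(\omega^n-\omega^i)\,E^n=0.
\]
The scalar has valuation at most $n(a+1)+v(n!)\le2na$. The same argument works for $F$ with $y=d(-q)$, and for $T$ with $y=\mathrm{diag}(1,1,\omega,1)$.

So we may take $j=s=n$ and $c=2na$ in Proposition~\ref{criterion}. Its inequalities hold because $p^{n-1}\ge n$, $a=20n^3\ge8n^2(n+3)$ and $b=17n^2a\ge2na+16n^2a$.
\end{proof}

Recall that $B_n$ is the quotient of $\Gamma/K_{a+b}\le\GL_4(\Z/p^{a+b}\Z)$ by the central subgroup generated by $w$. This gives the first of two consequences.

\begin{corollary}
The quotient of a finite $p$-group of abelian degree at most $4$ by a central cyclic subgroup can have arbitrarily large abelian degree.
\end{corollary}

\begin{corollary}
There is a residually finite, locally nilpotent, periodic group of Pr\"ufer rank at most $5$ that acts faithfully on no abelian group of finite Pr\"ufer rank.
\end{corollary}

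\begin{proof}
Take the restricted direct product of the groups $B_n$, using a different prime for each $n$. If it acted faithfully on an abelian group of Pr\"ufer rank at most $n$, then $B_n$ would act faithfully on a finitely generated, and hence $n$-generated, subgroup.
\end{proof}

\begin{question}
Is the abelian degree bounded on $p$-groups of rank at most $4$?
\end{question}

\section{Abelian degree of groups of higher rank}\label{s4}

For $\mathcal G=\GL_m(\Z_p)$ there are many commuting root subgroups. They force $E$, $F$ and $T$ to be nilpotent, up to torsion, of an index far smaller than the number of generators of the module.

\begin{lemma}\label{monomials}
Let $A$ be an $n$-generated module of $p$-power order for $G(\GL_m(\Z_p),a,b)$, and suppose that $n^2<\binom{j+m-1}{j}$. Then
\[
p^{mj(a+1)}\lambda(e_{ii'}(q))^j=0\qquad\text{for all }i\ne i'.
\]
\end{lemma}

\begin{proof}
We shall use only the action of $K_a$, so by symmetry we may take $(i,i')=(1,2)$. The operators $E_t=\lambda(e_{1t}(q))$, for $2\le t\le m$, commute. There are $\binom{j+m-1}{j}$ monomials $\mathbf E^\alpha$ of degree at most $j$ in them, and these span an $n^2$-generated subgroup of $\End(A)$. Hence they satisfy a linear relation over $\Z$ in which some $\mathbf E^\alpha$ has a coefficient prime to $p$.

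Let $\omega=\exp q$, and let $y_t\in K_a$ be the diagonal matrix with $\omega^{-1}$ in position $t$ and $1$ elsewhere. Then $\Ad(y_t)$ multiplies $E_t$ by $\omega$ and fixes the other $E_{t'}$. Apply to our relation the operator
\[
\prod_{t=2}^m\ \prod_{0\le\beta\le j,\ \beta\ne\alpha_t}\bigl(\Ad(y_t)-\omega^\beta\bigr).
\]
It annihilates every other monomial. It multiplies $\mathbf E^\alpha$ by a scalar of valuation at most $(m-1)(ja+v(j!))$. Thus $p^{(m-1)j(a+1)}\mathbf E^\alpha=0$. After multiplying by a power of $E_2$, we may assume that $\mathbf E^\alpha$ has degree exactly $j$.

Now let $y=\prod_{t\ge3}e_{t2}(-q)\in K_a$. It commutes with $e_{12}(q)$, and $ye_{1t}(q)y^{-1}=e_{1t}(q)e_{12}(q^2)$ for $t\ge3$. So $\Ad(y)$ fixes $E_2$ and sends $E_t$ to $E_t+qE_2$ for $t\ge3$. With $j'=j-\alpha_2$, it follows that
\[
(\Ad(y)-1)^{j'}\mathbf E^\alpha=j'!\,q^{j'}E_2^j.
\]
The scalar on the right has valuation at most $j(a+1)$, which proves the lemma.
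\end{proof}

\begin{theorem}\label{higher}
Let $p$ be a prime and $j\ge m\ge4$. The group $B_{m,j}=G(\GL_m(\Z_p),16j^3,288j^5)$ has rank at most $m^2+1$ and order $p^{288m^2j^5-2}$, and
\[
\delta(B_{m,j})\ge\binom{j+m-1}{j}^{1/2}.
\]
\end{theorem}

\begin{proof}
The group $K_a$ is uniform of dimension $m^2$ and $\Gamma/K_a$ is cyclic, which gives the bound on the rank.

Let $n\ge1$ satisfy $n^2<\binom{j+m-1}{j}$. Then $n<2^j$, so we may take $s=j+1$ in Proposition~\ref{criterion}. By Lemma~\ref{monomials} we may take $c=2mja$. Since $a=16j^3\ge8j^2(j+4)$ and $b=18j^2a\ge2mja+16j^2a$, the proposition gives $\delta(B_{m,j})>n$.
\end{proof}

We can now answer Question \eqref{qb}.

\begin{corollary}
The estimates \eqref{growth} hold for every prime $p$ and every $r\ge5$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{upper}\eqref{upper.2}. Theorem~\ref{five} with $n=\lfloor(k/1700)^{1/5}\rfloor$ gives the lower bound $1/5$. The other term in the maximum is larger only when $m=\lfloor\sqrt{r-1}\rfloor\ge4$. In that case apply Theorem~\ref{higher} with $j=\lfloor(k/(288m^2))^{1/5}\rfloor$, and use $\binom{j+m-1}{j}\ge j^{m-1}/(m-1)!$.
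\end{proof}

The exponent in \eqref{growth} therefore tends to infinity with the rank, but our bounds do not determine how fast.

\begin{question}
Is there an absolute constant $C$ such that $\delta_{p,r}(k)\le k^{C\sqrt r}$ for all sufficiently large $k$?
\end{question}

\section{Finite Lie rings}\label{s5}

The same obstruction shows that the bound of~\cite{Zo} for Lie lattices does not extend to Lie rings with torsion.

\begin{theorem}\label{lie}
For every prime $p$ and every $n\ge2$, there is a nilpotent Lie ring $L_n$ of $p$-power order, with $5$-generated additive group, that has no faithful $n$-generated module.
\end{theorem}

\begin{proof}
Let $\mathfrak g$ be the direct sum of $\mathfrak{sl}_2(\Z)$, with its standard basis $\mathsf e,\mathsf f,\mathsf h$, and the Lie ring $\Z\mathsf y\oplus\Z\mathsf u$ with $[\mathsf y,\mathsf u]=\mathsf u$. Take $M,\nu,D,J$ from Lemma~\ref{jordan} with $j=n$, and put $a=2\nu$ and $q=p^a$. For $b\ge a$, to be chosen below, let
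\[
L_n=\bigl(\Z p(\mathsf h+\mathsf u)+p^a\mathfrak g\bigr)\big/\bigl(\Z p^b(\mathsf h+\mathsf u)+p^{a+b}\mathfrak g\bigr).
\]
This is a $5$-generated Lie ring of $p$-power order. It is nilpotent because the numerator lies in $p\mathfrak g$. The class of $p^{a+b-1}\mathsf h$ is non-zero.

On an $n$-generated module, let $E,H,S,T,X$ be the operators given by $q\mathsf e$, $q\mathsf h$, $q\mathsf y$, $q\mathsf u$ and $p(\mathsf h+\mathsf u)$. Then $H+T=p^{a-1}X$ and $p^{b-1}X=0$. We have $[H,E^i]=2qiE^i$, so applying $\prod_{i<n}(\mathrm{ad}\,H-2qi)$ to a monic equation of degree $n$ for $E$ gives $n!(2q)^nE^n=0$. Similarly, $[S,T^i]=qiT^i$ gives $n!q^nT^n=0$.

The ideal of $U(\mathfrak{sl}_2(\mathbb Q))$ generated by $\mathsf e^n$ contains the $n$th powers of all conjugates of $\mathsf e$. These conjugates span $\mathfrak{sl}_2$, so the ideal has finite codimension. The quotient is a direct sum of simple $\mathfrak{sl}_2$-modules of dimension at most $n$, and hence $\prod_{|\mu|\le M}(\mathsf h-\mu)$ lies in the ideal. Express this product in the free algebra in terms of $\mathsf e^n$ and the defining relations, and clear denominators. We obtain positive integers $c_1,c_2$, depending only on $n$, such that $c_1q^{c_2}$ annihilates both $\prod_{|\mu|\le M}(H-\mu q)$ and $T^n$.

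Lemma~\ref{jordan} with $Q=q$ now yields
\[
c_1q^{c_2}Dq^{\nu-1}H\in c_1q^{c_2}p^{(a-1)\nu}X\Z[X].
\]
Choose $b$ with $b-1\ge v(c_1)+ac_2+(a-1)\nu$, and multiply by the power of $p$ that brings the valuation of the scalar on the right up to $b-1$. It follows that $H$ is annihilated by an integer of valuation $b-1-a+\nu+v(D)\le b-1$. As $H$ has $p$-power order, $p^{b-1}H=0$. Thus $p^{a+b-1}\mathsf h$ acts as zero.
\end{proof}

\section{A table of bounds}

The bounds below hold for every prime $p$. The groups $B_n$ and $B_{m,j}$ are those of Theorems~\ref{five} and~\ref{higher}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|}
\hline
Finite $p$-group $G$ & $\delta(G)$\\
\hline\hline
Powerful, $d$ generators, exponent $p^k$ & $\le\binom{k+d}{d}$\\
\hline
Rank $r$, exponent $p^k$ & $\le p^{r\lceil\log_2r\rceil+r}\binom{k+r}{r}$\\
\hline
$B_n$, rank $\le5$, order $p^{1700n^5-2}$ & $>n$\\
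\hline
The central extension $\Gamma/K_{a+b}$ of $B_n$ & $\le4$\\
\hline
$B_{m,j}$, rank $\le m^2+1$, order $p^{288m^2j^5-2}$ & $\ge\binom{j+m-1}{j}^{1/2}$\\
\hline
\end{tabular}
\end{center}

\end{document}
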